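\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[$W^{2,1+\eps}$ estimates via convex envelopes]{A note on convex envelopes and $W^{2,1+\eps}$ estimates for the Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior $W^{2,1+\eps}$ estimate of De Philippis, Figalli and Savin, and of Schmidt, for the equation $\lambda\le\det D^2u\le\Lambda$. It is based on the convex envelope of $u^2+t|x|^2$, needs neither the geometry of sections nor a covering lemma, and gives $\eps=\sqrt{\lambda/\Lambda}/(40n^2)$.
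\end{abstract}
\maketitle

\section{Introduction}

The Sobolev regularity theory for convex solutions of
\begin{equation}\label{eq}
\det D^2u=f\quad\mbox{in $\Omega$},\qquad u=0\quad\mbox{on $\p\Omega$},\qquad 0<\lambda\le f\le\Lambda,
\end{equation}
goes back to Caffarelli \cite{C}, who proved that $u\in W^{2,p}_{\rm loc}$ when $f$ is close enough to a positive constant, depending on $p$. The examples of Wang \cite{W} show that no fixed $p>1$ works for all values of $\Lambda/\lambda$.

With no restriction on $\Lambda/\lambda$, De Philippis and Figalli \cite{DF} established $W^{2,1}_{\rm loc}$ regularity. This was improved to $W^{2,1+\eps}_{\rm loc}$ by De Philippis, Figalli and Savin \cite{DFS} and, independently, by Schmidt \cite{S}. These proofs estimate $D^2u$ in each section of $u$ after an affine normalization, and then combine the sections by a covering argument. They therefore rest on Caffarelli's strict convexity theorem \cite{C2} and on the engulfing properties of sections \cite{CG}. In the plane there are two further proofs: one by De Philippis, Guerra and Tione \cite{DGT}, through quasiregular maps, and one by Lu, Yan, Yu and Zhou \cite{LYYZ}, who found the optimal exponent.

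The purpose of this note is to prove the main theorem of \cite{DFS}, in every dimension, from classical facts about convex functions alone. The exponent comes out explicitly.

\begin{thm}\label{thm}
Let $\Omega\subset\R^n$ be an open convex set with $B_1\subset\Omega\subset B_n$, and let $u\in C(\overline\Omega)$ be a convex Alexandrov solution of \eqref{eq}. Set
\begin{equation}\label{eps}
\eps:=\frac1{40n^2}\sqrt{\frac\lambda\Lambda},\qquad \Omega':=\{u<-\|u\|_{L^\infty}/2\}.
\end{equation}
Then $u\in W^{2,1+\eps}_{\rm loc}(\Omega)$ and
$$\|u\|_{W^{2,1+\eps}(\Omega')}\le C(n,\lambda,\Lambda).$$
\end{thm}

For each $n\ge2$, the order $\sqrt{\lambda/\Lambda}$ in \eqref{eps} is the best possible as $\Lambda/\lambda\to\infty$. This follows from an example in \cite{LYYZ} (see Section \ref{sec:sharp}).

The idea of the proof is the following. Suppose that $|\nabla u|\le1$, and let $g=|u|\Delta u$. For large $t$, let $U$ be the set where $u^2+t|x|^2$ lies strictly above its convex envelope. Outside $U$ we have $g\le Ct$, and the divergence theorem gives
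$$\int_Ug\,dx\le Ct\,|U|.$$
Now write the envelope as $v^2+t|x|^2$ with $v\le0$. The function $v$ turns out to be convex, and $|u|\Delta v\ge t$ in $U$. Comparing the Monge-Amp\`ere measure of $u$ with that of a convex combination of $u$ and $v$, we find
$$\int_U\frac tg\,f\,dx\le C\int_Uf\,dx.$$
So $g\ge ct$ on a fixed fraction of the whole set $U$, which is the kind of information that a covering lemma usually supplies. It follows that
\begin{equation}\label{tail}
\int_{\{g>Ct\}}g\,dx\le C't\,|\{g>ct\}|,
\end{equation}
and an integration in $t$ gives $g\in L^{1+\eps}$. The argument applies directly to Alexandrov solutions, with no smooth approximation.

Several ingredients have precedents. An inequality like \eqref{tail} is also the core of \cite{DFS}, and the passage from it to higher integrability is Gehring's \cite{G}. The weight $|u|$ is that of Pogorelov's estimate \cite{P}, and $v$ is a weighted variant of the Lasry--Lions regularization \cite{LL}. Mooney \cite{Mo} used global envelopes of paraboloids to avoid localization for uniformly elliptic equations, and a convex envelope in one variable appears in the planar argument of \cite{LYYZ}, where it is credited to Sz\'ekelyhidi. The closest overall scheme is that of Lyu \cite{L1,L2,L3} for the $\sigma_2$ equation, which builds on work of Chen, Zhou and Zhu \cite{CZZ}. There an inequality like \eqref{tail} is obtained by comparing $u$ with a function whose Laplacian is truncated. That function solves an auxiliary nonlinear Dirichlet problem, and the comparison uses that $\sigma_2$ is quadratic. What is new here, to our knowledge, is the function $v$ and its use in Lemma \ref{MA}.

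We only treat densities as in \eqref{eq}, and do not address the extension to degenerate right hand sides of polynomial type given at the end of \cite{DFS}.

Section \ref{sec:not} lists the classical facts that we quote. Section \ref{sec:pf} contains the proof of Theorem \ref{thm} and a comment on the exponent.

\section{Notation and Preliminaries}\label{sec:not}

{\bf Notation.}
We write $|E|$ for the Lebesgue measure of $E$. If $w$ is convex on an open convex set, $\p w$ is its subdifferential and
$$\mu_w(E):=|\p w(E)|$$
is its Monge-Amp\`ere measure. The equation in \eqref{eq} means that $\mu_u=f\,dx$. The letters $c$ and $C$ stand for positive constants determined by $n$, $\lambda$ and $\Lambda$.

\subsection{Second derivatives of convex functions}\label{sec:second}

Let $w$ be convex.

1) The distributional Hessian $D^2w$ is a Radon measure with values in the nonnegative symmetric matrices. At almost every point $w$ has a second order Taylor expansion, whose Hessian $\nabla^2w$ is the density of the absolutely continuous part of $D^2w$ (Alexandrov's theorem, \cite[Sections 6.3--6.4]{EG}). We write
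$$\Delta w=\Delta^aw\,dx+\Delta^sw,\qquad \Delta^aw:=\tr\nabla^2w,$$
where $\Delta^sw\ge0$ is singular. Since a nonnegative matrix is controlled by its trace, $\Delta^sw=0$ implies $w\in W^{2,1}_{\rm loc}$.

2) The density of the absolutely continuous part of $\mu_w$ is $\det\nabla^2w$ (see \cite[Section 4]{Mc}). In particular $\int_E\det\nabla^2w\,dx\le\mu_w(E)$, and a solution of \eqref{eq} satisfies $\det\nabla^2u=f$ a.e.

We use the symbols $\nabla^2$ and $\Delta^a$ for any function that has second order expansions a.e. Two such functions have the same Hessian a.e.\ on the set where they agree, as one sees at the density points of that set.

\subsection{Maximum principles}

Let $u$ be as in Theorem \ref{thm} and let $m:=\|u\|_{L^\infty}$. The comparison principle, applied with paraboloids in $B_1$ and in $\Omega$, gives
\begin{equation}\label{height}
\lambda^{1/n}/2\le m\le n^2\Lambda^{1/n}/2,
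\end{equation}
and Alexandrov's maximum principle states that
\begin{equation}\label{alex}
|u(x)|^n\le C_n(\diam\Omega)^{n-1}\dist(x,\p\Omega)\,\mu_u(\Omega)\qquad\forall\,x\in\Omega.
\end{equation}
Both principles can be found in \cite[Chapter 2]{F}.

\section{Proof of Theorem \ref{thm}}\label{sec:pf}

We shall prove the following weighted estimate.

\begin{prop}\label{prop}
Let $\Omega\subset\R^n$ be bounded, open and convex, and let $u\in C(\overline\Omega)$ be a convex solution of \eqref{eq} with $|\nabla u|\le L$ a.e. Then $u\in W^{2,1}_{\rm loc}(\Omega)$ and, with $\eps$ as in \eqref{eps},
$$\int_\Omega\big(|u|\,\Delta u\big)^{1+\eps}dx\le3L^{2+2\eps}|\Omega|.$$
\end{prop}

Theorem \ref{thm} follows at once. Indeed, by \eqref{height} and \eqref{alex}, on the convex set $\{u<-m/4\}$ we have $\dist(x,\p\Omega)\ge c$, and so by convexity
$$|\nabla u(x)|\le m/\dist(x,\p\Omega)\le C.$$
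We apply the proposition to $u+m/4$ on this set. In $\Omega'$ we have $|u+m/4|\ge m/4\ge c$ and $0\le D^2u\le(\Delta u)I$, which gives the estimate. Applying the proposition to $u+\eta$ on $\{u<-\eta\}$, for arbitrarily small $\eta>0$, gives $u\in W^{2,1+\eps}_{\rm loc}(\Omega)$.

From now on $u$ is as in Proposition \ref{prop}. Dividing $u$ by $L$ does not change the ratio $\Lambda/\lambda$, so we assume $L=1$. Note that $u<0$ in $\Omega$. We set
$$g:=|u|\,\Delta^au,\qquad \sigma:=\int_\Omega|u|\,d\Delta^su,\qquad N(s):=|\{x\in\Omega:g(x)>s\}|,$$
and observe that $g>0$ a.e.\ in $\Omega$, because $\det\nabla^2u=f>0$. Testing the measure $\Delta u$ with the compactly supported Lipschitz function $(|u|-\eta)_+$ and letting $\eta\downarrow0$, we obtain
\begin{equation}\label{energy}
\sigma+\int_\Omega g\,dx=\int_\Omega|\nabla u|^2dx\le|\Omega|.
\end{equation}

\subsection{The envelope}

Extend $u$ by zero outside $\Omega$ and fix $t>0$. Let
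$$\phi:=u^2+t|x|^2,$$
and let $\Gamma$ be the convex envelope of $\phi$ in $\R^n$, that is, the supremum of the affine functions below $\phi$. Since $t|x|^2$ is convex, we have $t|x|^2\le\Gamma\le\phi$. Hence we can define
$$v:=-\sqrt{\Gamma-t|x|^2},\qquad U:=\{\Gamma<\phi\}=\{u<v\}.$$
The function $v$ is continuous, $u\le v\le0$, and $U$ is an open subset of $\Omega$.

\begin{lem}\label{env}
The function $v$ is convex in $\Omega$, and $|u|\,\Delta^av\ge t$ a.e.\ in $U$.
\end{lem}

\begin{proof}
By the definition of $\Gamma$, $v^2$ is the supremum of the functions $b-t|x-a|^2$, with $a\in\R^n$ and $b\in\R$, that lie below $u^2$. Equivalently, the set
$$K_v:=\{(x,z)\in\R^n\times\R:\ |z|<|v(x)|\}$$
is the union of all the ellipsoids
$$E(a,r):=\{(x,z):\ t|x-a|^2+z^2<r^2\},\qquad r>0,$$
contained in the open convex set $K_u:=\{(x,z):|z|<|u(x)|\}$. These ellipsoids are homothetic, so for $0<\theta<1$
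$$(1-\theta)E(a_0,r_0)+\theta E(a_1,r_1)=E\big((1-\theta)a_0+\theta a_1,\,(1-\theta)r_0+\theta r_1\big).$$
If the two ellipsoids on the left lie in $K_u$, so does the one on the right. Therefore $K_v$ is convex. It clearly contains $\Omega\times\{0\}$, and thus $|v|=-v$ is concave in $\Omega$.

Now let $x_0\in U$ be a point where $v$ has a second order expansion, and let $\ell$ be a supporting affine function of $\Gamma$ at $x_0$. The function $\phi-\ell\ge0$ tends to $+\infty$ at infinity, so it attains its minimum at some point $x_1$. This minimum is zero, since otherwise we could raise $\ell$ and contradict $\ell(x_0)=\Gamma(x_0)$. In particular $x_1\ne x_0$. By convexity, $\Gamma=v^2+t|x|^2$ coincides with $\ell$ on the segment $[x_0,x_1]$. If $e$ is the unit direction of this segment, we get $vv_{ee}+v_e^2+t=0$ at $x_0$, and so at this point
$$|u|\,\Delta^av\ge|v|\,v_{ee}=t+v_e^2\ge t.\qedhere$$
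\end{proof}

\subsection{Two estimates on the non-contact set}

The first estimate compares the Laplacians of $\phi$ and $\Gamma$.

\begin{lem}\label{lap}
We have
$$\sigma+\int_{\{g>nt+1\}}g\,dx\le(nt+1)\,|U|.$$
\end{lem}

\begin{proof}
Since $\phi=\Gamma$ in $\Omega\setminus U$, almost everywhere on this set
\begin{equation}\label{contact}
2\,(nt+|\nabla u|^2-g)=\Delta^a\phi=\Delta^a\Gamma\ge0.
\end{equation}
Hence $\{g>nt+1\}\subset U$ up to a null set.

The function $\Gamma-t|x|^2$ is supported in $\overline\Omega$, so its distributional Laplacian has total mass zero, that is, $\Delta\Gamma(\overline\Omega)=2nt|\Omega|$. As $\Delta\Gamma$ is a nonnegative measure, the integral of \eqref{contact} over $\Omega\setminus U$ is at most $2nt|\Omega|$. In other words
$$\int_{\Omega\setminus U}(|\nabla u|^2-g)\,dx\le nt\,|U|.$$
Together with \eqref{energy}, this gives
$$\sigma+\int_Ug\,dx=\int_U|\nabla u|^2dx+\int_{\Omega\setminus U}(|\nabla u|^2-g)\,dx\le(1+nt)\,|U|.\qedhere$$
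\end{proof}

The second estimate compares Monge-Amp\`ere measures. It is here that the bounds on $f$ enter.

\begin{lem}\label{MA}
Let $s:=t/(3n)$ and $\kappa:=\sqrt{\Lambda/\lambda}$. Then
$$|U|\le N\Big(\frac s{2\kappa}\Big)+\kappa N(s).$$
\end{lem}

\begin{proof}
By Lemma \ref{env}, the function
$$w:=\frac{nu+v}{n+1}$$
is convex on $\overline\Omega$. It satisfies $w>u$ in $U$ and $w=u$ in $\overline\Omega\setminus U$. If $x_0\in U$ and $p\in\p w(x_0)$, then for every $x\in\overline\Omega\setminus U$
$$u(x)-p\cdot x=w(x)-p\cdot x\ge w(x_0)-p\cdot x_0>u(x_0)-p\cdot x_0.$$
So $u-p\cdot x$ attains its minimum over $\overline\Omega$ in $U$. This shows that $\p w(U)\subset\p u(U)$, and by 2) in Section \ref{sec:second}
\begin{equation}\label{comp}
\int_U\det\nabla^2w\,dx\le\mu_w(U)\le\mu_u(U)=\int_Uf\,dx.
\end{equation}

For symmetric matrices $A>0$ and $B\ge0$ we have
$$\frac{\det(A+B)}{\det A}=\det(I+A^{-1/2}BA^{-1/2})\ge\tr(A^{-1}B)\ge\frac{\tr B}{\tr A}.$$
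We take $A=\nabla^2u$ and $B=\nabla^2v/n$. Using $(\frac n{n+1})^n\ge\frac13$ and Lemma \ref{env}, we find
$$\det\nabla^2w\ge\frac f{3n}\,\frac{\Delta^av}{\Delta^au}\ge f\,\frac sg\qquad\mbox{a.e.\ in $U$}.$$
Hence \eqref{comp} yields
$$\int_Uf\,\Big(\frac sg-1\Big)\,dx\le0.$$
The integrand is at least $-\Lambda$ where $g>s$, and nonnegative where $g\le s$. Where $g\le s/(2\kappa)$ it is at least $\lambda(2\kappa-1)\ge\lambda\kappa$. Therefore
$$\big|U\cap\{g\le s/(2\kappa)\}\big|\le\frac{\Lambda}{\lambda\kappa}\,N(s)=\kappa N(s),$$
and the rest of $U$ has measure at most $N(s/(2\kappa))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

Let $M:=4n^2$. For $s\ge1$ we use the last two lemmas with $t=3ns$. Since $nt+1\le Ms$, we obtain
\begin{equation}\label{level}
\sigma+\int_{\{g>Ms\}}g\,dx\le Ms\Big[N\Big(\frac s{2\kappa}\Big)+\kappa N(s)\Big]\qquad\forall\,s\ge1.
\end{equation}
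By \eqref{energy} we have $g\in L^1(\Omega)$, so the right hand side tends to zero as $s\to\infty$. Thus $\sigma=0$. As $|u|>0$ in $\Omega$, this means that $\Delta^su=0$, and so $u\in W^{2,1}_{\rm loc}(\Omega)$ and $g=|u|\Delta u$.

For $T>1$ set
$$J:=\int_\Omega g\,\min(g,T)^\eps\,dx<\infty.$$
By Fubini's theorem and \eqref{energy},
$$\int_1^T\eps s^{\eps-1}\int_{\{g>Ms\}}g\,dx\,ds=\int_\Omega g\,\big(\min(g/M,T)^\eps-1\big)_+\,dx\ge M^{-\eps}J-|\Omega|,$$
while for every $b\ge1$
$$\int_1^Ts^\eps N(s/b)\,ds\le\int_\Omega\min(bg,T)^{1+\eps}dx\le b^{1+\eps}J.$$
So, integrating \eqref{level} against $\eps s^{\eps-1}ds$ on $[1,T]$, we get
$$M^{-\eps}J-|\Omega|\le\eps M\big[(2\kappa)^{1+\eps}+\kappa\big]J\le3\eps M\kappa\,(2\kappa)^\eps J.$$
Our choice \eqref{eps} is $\eps=1/(10M\kappa)$, for which $M^\eps\le(2M\kappa)^\eps\le e^{2M\kappa\eps}=e^{1/5}<4/3$. Multiplying by $M^\eps$, we conclude that
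$$J\le\frac43\,|\Omega|+\frac25\,J.$$
Hence $J\le3|\Omega|$, and the proposition follows by letting $T\to\infty$. \qed

\subsection{The size of the exponent}\label{sec:sharp}

This remark is not used in the proof. For $\kappa=\sqrt{\Lambda/\lambda}>1$, a constant multiple of the function constructed in \cite[Theorem 1.2]{LYYZ} is a convex function $u_0$ on $\R^2$ with $\lambda\le\det D^2u_0\le\Lambda$, equal to a paraboloid outside a square, and such that
$$u_0\notin W^{2,p}_{\rm loc}(\R^2)\qquad\mbox{for}\quad p=1+\frac2{\kappa-1}.$$
The function $u_0(x_1,x_2)+\frac12(x_3^2+\dots+x_n^2)$ has the same properties regarding the determinant and the integrability of the Hessian, and its sublevel sets are bounded. Normalizing a large sublevel set by John's lemma, we see that for $n\ge2$ Theorem \ref{thm} fails with $\eps=2/(\kappa-1)$. Thus the supremum of the admissible values of $\eps$ satisfies
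$$\frac1{40n^2\kappa}\le\sup\eps\le\frac2{\kappa-1}.$$

\end{document}
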